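\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{A torsion group on which surjective\\ cellular automata are reversible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite two-generated group on which every surjective cellular automaton over a finite alphabet is reversible. This answers a question of Ceccherini-Silberstein and Coornaert. The group is an amenable, residually finite torsion group. Every square matrix over its group ring with coefficients in a finite field is invertible or a zero divisor, which is impossible in characteristic zero. Its group shifts of finite type resemble one-dimensional ones: the infinite ones have nontrivial homoclinic points, and in the transitive ones the homoclinic points are dense.

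Our starting point is the question of Salo and T\"orm\"a of whether every infinite finitely generated group has a linear cellular automaton of infinite order. We do not settle it, but our example shows that the method which works for non-torsion groups, for non-amenable groups and for real coefficients cannot work in general.
\end{abstract}

\section{Introduction}

The cellular automaton on $\{0,1\}^\Z$ that adds to each cell its right neighbor is surjective and two-to-one. The same rule is surjective and not injective on any group with an element of infinite order, and Bartholdi \cite{Ba10} found such automata on all non-amenable groups. On a locally finite group there are none, since a cellular automaton is then a product of copies of a self-map of a finite set. This leaves the amenable torsion groups that are not locally finite. The first open problem in the book of Ceccherini-Silberstein and Coornaert \cite[(OP-1)]{CeCo10} asks whether each of them has a surjective, non-injective cellular automaton over a finite alphabet.

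For infinite alphabets, local finiteness is indeed the dividing line. A group is locally finite if and only if all of its surjective linear cellular automata over finite-dimensional real vector spaces are injective \cite{CeCo11}, the relevant automaton being the Laplacian. Yang \cite{Ya26} has recently given a similar characterization in terms of closed images. We show that finite alphabets behave differently.

\begin{theorem*}
There is an infinite two-generated group $\Gamma$ such that for every finite alphabet $A$, every surjective cellular automaton on $A^\Gamma$ is reversible. The group $\Gamma$ is amenable, residually finite and torsion.
\end{theorem*}

Torsion groups are also the difficult case in the work of Salo and T\"orm\"a \cite{SaTo19} on Lie algebraic subshifts. They turn a linear cellular automaton of infinite order into a Lie bracket that has no cellwise recoding, exhibit such an automaton on the Grigorchuk group, and ask whether one always exists. A surjective automaton that is not injective has infinite order, so one would like a substitute for the Laplacian over finite fields. By the theorem, there is no such substitute. In terms of rings, each element of $K[\Gamma]$ is a unit or a zero divisor when $K$ is a finite field, and the same holds for square matrices (Corollary~\ref{cor:Rings}). The question of Salo and T\"orm\"a itself remains open, and we return to it in Section~\ref{sec:Linear}.

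The other main notion of \cite{SaTo19} is the co-homoclinic factor $X/\overline{\Delta_X}$ of a group shift $X$, where $\Delta_X$ consists of the points of finite support. On $\Z$ this factor is finite by the structure theorem of Kitchens \cite{Ki87}. On $\Z^2$ it can be all of $X$, even for an infinite mixing shift of finite type, by the example of Ledrappier \cite{Le78}. Our group has no example of the latter kind.

\begin{theorem*}
The group $\Gamma$ can be chosen so that the co-homoclinic factor of every group shift of finite type $X$ on $\Gamma$ is an inverse limit of finite systems. In particular, $\Delta_X$ is nontrivial if $X$ is infinite, and dense if $X$ is topologically transitive.
\end{theorem*}

The group $\Gamma$ is a direct limit of hyperbolic groups, and we deal with one local rule at a time. At each step we associate to the rule a cellular automaton on an auxiliary free group. If that automaton is injective, then so is the rule on a suitable quotient. If it is not, we find two periodic points that have the same image and agree on a prescribed finite set. We then pass to a quotient in which the region where they agree cuts the group into finite pieces. Exchanging the two points on one piece gives mutually erasable patterns, which on an amenable group rule out surjectivity.

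The existence of the two periodic points is a statement about nonabelian free groups that is false on $\Z$ (Proposition~\ref{prop:Free}), and its proof is elementary. The quotients come from Wise's malnormal special quotient theorem \cite{Wi21,AgGrMa16} and the height induction of Agol, Groves and Manning \cite{AgGrMa09,Ag13}, which we use as black boxes. The general scheme of building a torsion group as a limit, while protecting more and more finite quotients, is that of Olshanskii and Osin \cite{OlOs08}. The idea of making subgroups of infinite index finite one after another appears in the work of Ershov and Jaikin-Zapirain \cite{ErJa13}.

\section{Preliminaries}

\subsection{Symbolic dynamics on groups}
\label{sec:Symbolic}

All alphabets are finite. A group $G$ acts on the compact space $A^G$ by $(gx)_h = x_{g^{-1}h}$. A point is \emph{periodic} if its orbit is finite, and for $M \leq G$ we write $\Fix(M)$ for the set of points fixed by $M$. A finite \emph{window} $W \subset G$ and a set $\LL \subset A^W$ of allowed patterns define the \emph{shift of finite type} (SFT) of those $x$ with $(g^{-1}x)|_W \in \LL$ for all $g \in G$.

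A \emph{cellular automaton} (CA) is a continuous equivariant map $f : A^G \to A^G$. Equivalently, there is a finite \emph{neighborhood} $W \subset G$ such that $f(x)_g$ is a fixed function of $(g^{-1}x)|_W$. The inverse of a bijective CA is again a CA, so bijective CA are called \emph{reversible}.

We use two standard recodings. First, if $G = F/R$, we identify $A^G$ with $\Fix(R) \subset A^F$. A CA on $A^F$ restricts to a CA on $A^G$, and an SFT $X \subset A^F$ gives the SFT $X(G) = X \cap A^G$. All CA and SFTs on $G$ arise in this way, as one sees by lifting the neighborhood or the window.

Second, let $L \leq F$ have finite index, write $F = \bigsqcup_{j \in J} Lj$, and let $M$ be normal in $L$. Then
\begin{equation}
\label{eq:Recode}
\Fix(M) \to (A^J)^{L/M}, \qquad x \mapsto \big( Ml \mapsto (x_{lj})_{j \in J} \big)
\end{equation}
is an $L$-equivariant homeomorphism. It identifies the periodic points of the two sides, and turns restrictions of CA and SFTs on $F$ into CA and SFTs on $L/M$.

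\subsection{Homoclinic points and Gardens of Eden}

Two points of $A^G$ are \emph{asymptotic} if they differ in finitely many cells of $G$. A CA is \emph{pre-injective} if distinct asymptotic points have distinct images. In the following theorem, the first item is the Garden of Eden theorem \cite{CeMaSc99}, the second is \cite[Theorem~1.1]{Ba19}, and the third is classical (see \cite{CeCo10}).

\begin{theorem}
\label{thm:GOE}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ is amenable, a CA on $G$ is surjective if and only if it is pre-injective.
\item If every pre-injective CA on $G$ is surjective, then $G$ is amenable.
\item If $G$ is residually finite, then periodic points are dense in $A^G$ and every injective CA on $G$ is surjective.
\end{enumerate}
\end{theorem}

If $A$ is a finite group, a \emph{group SFT} is an SFT that is also a subgroup of $A^G$. Its allowed patterns can be taken to form a subgroup of $A^W$, so both recodings above apply to group SFTs. The \emph{homoclinic group} $\Delta_X$ consists of the points of $X$ that are asymptotic to the identity. As in \cite{SaTo19}, we call $X/\overline{\Delta_X}$ the \emph{co-homoclinic factor}. When $G$ is infinite, the shifts of a homoclinic point converge to the identity. Thus every open shift-invariant subgroup of $X$ contains $\overline{\Delta_X}$.

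\subsection{Hyperbolic groups}

A hyperbolic group is \emph{non-elementary} if it is not virtually cyclic, and \emph{virtually special} if a subgroup of finite index is the fundamental group of a compact special cube complex \cite{HaWi08}. Let $\V$ be the class of non-elementary virtually special hyperbolic groups. It contains the free groups of finite rank at least two, and is closed under passing to subgroups of finite index. We need the following properties of a group $G \in \V$.
\begin{itemize}
\item $G$ is residually finite and virtually torsion-free. Its quasiconvex subgroups are \emph{separable}, that is, intersections of subgroups of finite index \cite{HaWi08}.
\item Some subgroup of finite index splits nontrivially over a quasiconvex subgroup, as an amalgam or an HNN extension. This is the first step of a virtual quasiconvex hierarchy \cite[Theorem~13.3]{Wi21}.
\item If $G$ is the fundamental group of a finite graph of groups with quasiconvex edge groups, then the vertex groups are quasiconvex \cite[Proposition~1.2]{Bo98}.
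\end{itemize}

\begin{lemma}
\label{lem:HNN}
Every $G \in \V$ has a subgroup of finite index which is an HNN extension with quasiconvex edge group.
\end{lemma}

\begin{proof}
We may assume $G = G_1 *_P G_2$ with $P$ quasiconvex and different from $G_1$ and $G_2$. By separability, there is a normal subgroup $L$ of finite index with $LG_i \neq LP$ for $i = 1, 2$. The quotient of the Bass--Serre tree by $L$ is a finite graph whose degrees are the indices $[LG_i : LP] \geq 2$, so it has a cycle. Collapse all edges except for one edge of this cycle.
\end{proof}

The \emph{height} of $H \leq G$ is the largest number of distinct cosets $g_iH$ for which $\bigcap_i g_iHg_i^{-1}$ is infinite. Finite subgroups have height $0$, and a subgroup of finite index $k$ in an infinite group has height $k$. Quasiconvex subgroups of hyperbolic groups have finite height \cite{GiMiRiSa98}.

By a \emph{peripheral family} we mean infinite quasiconvex subgroups $P_1, \ldots, P_m$ such that $P_i \cap gP_jg^{-1}$ is finite unless $i = j$ and $g \in P_i$. The group $G$ is hyperbolic relative to such a family \cite[Theorem~7.11]{Bo12}. A \emph{filling} is a quotient of $G$ by the normal closure of normal subgroups $K_i \lhd P_i$. We say that a property holds for \emph{all deep fillings} if there are subgroups $P_i' \leq P_i$ of finite index such that it holds whenever each $K_i \lhd P_i$ has finite index and lies in $P_i'$. Any finite number of such properties can be arranged at once.

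\begin{theorem}
\label{thm:Fillings}
Let $G \in \V$, and let $H \leq G$ be a quasiconvex subgroup of infinite index and height $k \geq 1$. There is a peripheral family such that in all deep fillings $\bar G$,
\begin{enumerate}
\item $\bar G$ is hyperbolic and virtually special,
\item the image of $H$ is quasiconvex and has height less than $k$, and
\item $\bar G$ is non-elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
This is a combination of known results. We take the peripheral family induced by $H$ in the sense of \cite[Appendix~A]{Ag13}. Each $P_i$ is commensurable with a subgroup of $H$, so it has infinite index in $G$. The first item holds for every peripheral family, by the malnormal special quotient theorem \cite{Wi21}, \cite[Corollary~2.8]{AgGrMa16}.

The second item is proved in \cite[Appendix~A]{Ag13} for all sufficiently long $H$-fillings in which the $K_i$ have finite index. Here ``sufficiently long'' means that the $K_i$ avoid a fixed finite set of nontrivial elements, which holds for deep fillings by residual finiteness. Being an $H$-filling means that $gK_ig^{-1} \leq H$ whenever $H \cap gP_ig^{-1}$ is infinite. For the induced family, these intersections have finite index in $gP_ig^{-1}$ and form finitely many $H$-conjugacy classes, so this also holds for deep fillings.

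For the third item, recall that if an infinite group is hyperbolic relative to a family of proper subgroups, then an infinite virtually cyclic subgroup can be added to the family \cite[Corollaries~1.7 and~4.5]{Os06}. As $G$ is non-elementary, we can do this twice, adding $E_1$ and $E_2$. Apply Osin's filling theorem \cite[Theorem~1.1]{Os07} to the enlarged family, with trivial kernels in $E_1$ and $E_2$. It shows that in all deep fillings, $E_1$ and $E_2$ embed as two members of a family relative to which $\bar G$ is hyperbolic. Thus $\bar G$ has two infinite subgroups with finite intersection, and is not virtually cyclic.
\end{proof}

The next lemma is a version of Wise's virtually special quotient theorem \cite[Theorem~12.1]{Wi21} in which the quotient is kept non-elementary. The induction follows \cite{AgGrMa09}.

\begin{lemma}
\label{lem:MakeFinite}
Let $G \in \V$, let $H \leq G$ be quasiconvex of infinite index, and let $N \lhd G$ have finite index. Then $G$ has a quotient in $\V$, with kernel contained in $N$, in which the image of $H$ is finite.
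\end{lemma}

\begin{proof}
We use induction on the height $k$ of $H$, the case $k = 0$ being trivial. Since $H$ is separable and of infinite index, we can shrink $N$ so that $[G : HN] > k$. Take a filling $\bar G \in \V$ as in Theorem~\ref{thm:Fillings} with all $K_i \leq N$. The image $\bar H$ has index greater than $k$ and height less than $k$, so its index is infinite. The inductive assumption now applies to $\bar G$, $\bar H$ and the image of $N$.
\end{proof}

\section{Cellular automata on free groups}

In this section $\Phi$ is a free group with a finite basis $S$, and $B_r \subset \Phi$ is the ball of radius $r$. We view a finite set $\Sigma$ with a right action of $\Phi$ as a graph, where $v$ is adjacent to $vs$ for $s \in S^{\pm 1}$. For $x \in A^\Sigma$ and $v \in \Sigma$, the formula $x^v_g = x_{vg}$ defines a periodic point $x^v \in A^\Phi$. If $\Sigma$ is connected, then $x^v$ determines $x$. A CA $f$ on $A^\Phi$ acts on $A^\Sigma$ by $f(x)_v = f(x^v)_1$, and we have $f(x)^v = f(x^v)$.

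\subsection{Counting patterns}

Periodic points on free groups correspond to solutions of a system of linear equations, as observed by Bowen \cite{Bow03} and Piantadosi \cite{Pi08}. We need a quantitative consequence of this.

\begin{lemma}
\label{lem:Cone}
Let $X \subset A^\Phi$ be the SFT with allowed patterns $\LL \subset A^{B_r}$, and let $\LL_0$ be the set of restrictions to $B_r$ of periodic points of $X$.
\begin{enumerate}
\item There is an integer $c \geq 1$ such that for every finite $\Phi$-set $\Sigma$ and $x \in A^\Sigma$,
\[ \big|\{ v \in \Sigma : x^v|_{B_r} \notin \LL_0 \}\big| \leq c \, \big|\{ v \in \Sigma : x^v|_{B_r} \notin \LL \}\big|. \]
\item If $X$ is a group SFT, then its periodic points are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s \in S$, let $I_s = \{ g \in B_r : sg \in B_r \}$. For $P \in A^{B_r}$, put $\alpha_s(P) = (P_{sg})_{g \in I_s}$ and $\omega_s(P) = (P_g)_{g \in I_s}$. Let $\mathcal{K}$ be the cone of nonnegative real vectors $(n_P)_{P \in A^{B_r}}$ satisfying
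\[ \sum_{\alpha_s(P) = Q} n_P = \sum_{\omega_s(P) = Q} n_P \qquad \text{for all } s \in S \text{ and } Q \in A^{I_s}. \]
The \emph{count vector} of $x \in A^\Sigma$ is given by $n_P = |\{ v : x^v|_{B_r} = P \}|$. It lies in $\mathcal{K}$, because $\alpha_s(x^v|_{B_r}) = \omega_s(x^{vs}|_{B_r})$ and $v \mapsto vs$ is a bijection.

Conversely, every integer point of $\mathcal{K}$ is a count vector. Take a set $\Sigma$ with a labeling $v \mapsto P(v)$ that uses each pattern $P$ exactly $n_P$ times. By the equations, for each $s \in S$ there is a permutation $v \mapsto vs$ of $\Sigma$ with $P(v)_{sg} = P(vs)_g$ whenever $g, sg \in B_r$. This identity then holds for $s \in S^{-1}$ as well. Put $x_v = P(v)_1$. Induction on the length of $g \in B_r$ gives $P(v)_g = x_{vg}$, so $x^v|_{B_r} = P(v)$.

Consider the linear forms $\lambda_0(n) = \sum_{P \notin \LL_0} n_P$ and $\lambda(n) = \sum_{P \notin \LL} n_P$, both nonnegative on $\mathcal{K}$. If $\lambda$ vanishes on the count vector of $x$, then every $x^v$ is a periodic point of $X$, so $\lambda_0$ vanishes on it too. The cone $\mathcal{K}$ is rational and polyhedral, so it is generated by finitely many integer points. For large enough $c$ the inequality $\lambda_0 \leq c\lambda$ holds on these generators, hence on all of $\mathcal{K}$. This proves the first item.

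If $X$ is a group SFT, the Haar measures of the cylinders of shape $B_r$ form a point of $\mathcal{K}$ at which $\lambda$, and thus $\lambda_0$, vanishes. Haar measure has full support, so $X|_{B_r} = \LL_0$. This gives the second item, as $X$ can be defined with arbitrarily large $r$.
\end{proof}

\subsection{Collisions of periodic points}

\begin{proposition}
\label{prop:Free}
Let $\Phi$ be free of finite rank at least two, and let $f$ be a CA on $A^\Phi$ that is not injective. For every finite $D \subset \Phi$ there are periodic points $x \neq y$ with $f(x) = f(y)$ and $x|_D = y|_D$.
\end{proposition}

The two-to-one automaton from the introduction shows that the assumption on the rank is needed.

\begin{proof}
We prove the contrapositive. Choose $r \geq 1$ such that $B_r$ contains $D$ and is a neighborhood of $f$. Our assumption implies that
\begin{equation}
\label{eq:Local}
\text{periodic points with the same image that agree on $B_r$ are equal,}
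\end{equation}
and we must show that $f$ is injective.

Let $\LL \subset (A^2)^{B_{r+1}}$ consist of the pairs of patterns to which $f$ assigns the same symbol at the origin. It defines the SFT of pairs $(x,y)$ with $f(x) = f(y)$. Let $\LL_0$ and $c$ be as in Lemma~\ref{lem:Cone}. For a finite $\Phi$-set $\Sigma$ and $x, y \in A^\Sigma$, define
\begin{align*}
E &= E(x,y) = \{ v \in \Sigma : f(x)_v \neq f(y)_v \}, \\
Z &= Z(x,y) = \{ v \in \Sigma : x|_{vB_r} \neq y|_{vB_r} \}.
\end{align*}
Then $E \subset Z$, and $E$ is the set of vertices where the pattern of $(x,y)$ is not in $\LL$.

Suppose $Z'$ is a union of connected components of $Z$. The \emph{splice} along $Z'$ is the configuration $z$ that equals $y$ on $Z'$ and $x$ elsewhere. If $u \in vB_r$ and $x_u \neq y_u$, then $uB_r$ is a connected subset of $Z$ containing both $u$ and $v$. Therefore every component of $Z$ contains a cell where $x$ and $y$ differ. Moreover, on $vB_r$ the splice agrees with $y$ if $v \in Z'$, and with $x$ otherwise. Thus
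\begin{equation}
\label{eq:Splice}
f(z) = f(y) \text{ on } Z', \qquad f(z) = f(x) \text{ on } \Sigma \setminus Z'.
\end{equation}

In the first three steps, $\Sigma$ is the torus $(\Z/n\Z)^2$ for a large $n$. Two basis elements $s_1, s_2$ act by the unit translations, and the others act trivially. Put $b = |B_r|$ and $\beta = 2bc$.

\medskip
\emph{Step 1: if $n > \beta$ and $|E| \leq 2b$, then $Z$ or its complement has at most $\beta^2$ elements.}
Suppose $v \notin Z$ has a neighbor in $Z$. Then $x^v$ and $y^v$ agree on $B_r$ but not on $B_{r+1}$, so by \eqref{eq:Local} the pattern of $(x,y)$ at $v$ is not in $\LL_0$. By Lemma~\ref{lem:Cone} there are at most $\beta$ such vertices.

Call a row or column of the torus \emph{mixed} if it meets both $Z$ and its complement. Each mixed row or column contains a vertex as above, so at most $\beta$ rows and at most $\beta$ columns are mixed. Since $n > \beta$, there are unmixed rows and unmixed columns. Every row meets every column, so they all lie in $Z$ or all lie in its complement. The other of these two sets is confined to the intersections of mixed rows with mixed columns.

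\medskip
\emph{Step 2: for all $w \in A^\Sigma$ and $v \in \Sigma$ there is $x \in A^\Sigma$ with $f(x) = w$ outside $vB_r$.}
We use a counting argument in the style of Moore and Myhill on cyclic covers of $\Sigma$. Let $\Phi$ act on $\Sigma_m = \Sigma \times \Z/m\Z$ by $(u,i)s = (us,i)$ for $s \in S$, with the exception that $(v,i)s_1 = (vs_1,i+1)$. Since $(v,i)s_1^n = (v,i+1)$, the graph $\Sigma_m$ is connected. By \eqref{eq:Local}, the fibers of $f$ on $A^{\Sigma_m}$ have size at most $|A|^b$. So the image of $f$ has density at least $|A|^{-b}$ in $A^{\Sigma_m}$.

Let $O = \Sigma \setminus vB_r$. For $u \in O$ and $g \in B_r$ we have $(u,i)g = (ug,i)$. Thus the image on $O \times \{i\}$ is computed from the contents of $\Sigma \times \{i\}$ exactly as on $\Sigma$. If $w|_O$ were not the restriction of an image on $\Sigma$, it could not occur in any of the $m$ sheets of an image on $\Sigma_m$. The density would then be at most $(1 - |A|^{-|O|})^m$, which is a contradiction for large $m$.

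\medskip
\emph{Step 3: $f$ is bijective on $A^\Sigma$ for large $n$.}
Let $k = |A|^b + 1$. Take $n > k\beta$ so large that there are vertices $v_1, \ldots, v_k$ at pairwise distances greater than $2r + \beta^2$. Given $w \in A^\Sigma$, use Step~2 to choose $x^{(1)}, \ldots, x^{(k)}$ with $f(x^{(i)}) = w$ outside $v_iB_r$.

For every $u \in \Sigma$, two of these $k$ configurations agree on $uB_r$. Hence there are $i \neq j$ such that the complement of $Z = Z(x^{(i)}, x^{(j)})$ has at least $n^2/k^2 > \beta^2$ elements. For this pair $E \subset v_iB_r \cup v_jB_r$, so $|Z| \leq \beta^2$ by Step~1. In particular, no component of $Z$ meets both $v_iB_r$ and $v_jB_r$.

Let $Z'$ be the union of the components that meet $v_iB_r$, and let $z$ equal $x^{(j)}$ on $Z'$ and $x^{(i)}$ elsewhere. We compute $f(z)$ from \eqref{eq:Splice}.
\begin{itemize}
\item On $Z'$ we have $f(z) = f(x^{(j)}) = w$, as $Z'$ avoids $v_jB_r$.
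\item The set $v_iB_r \setminus Z'$ avoids $Z$, so there $f(z) = f(x^{(i)}) = f(x^{(j)}) = w$.
\item Everywhere else $f(z) = f(x^{(i)}) = w$.
\end{itemize}
Thus $f$ is surjective on the finite set $A^\Sigma$, hence bijective.

\medskip
\emph{Step 4: $f$ is injective on periodic points.}
Step~3 shows that a CA satisfying \eqref{eq:Local} is injective on constant configurations. Any two periodic points are fixed by a common subgroup $\Phi_0$ of finite index, which is again free of finite rank at least two. After the recoding \eqref{eq:Recode} they are constant configurations on $\Phi_0$. The recoded CA satisfies \eqref{eq:Local} for a large enough radius, so if the two points have the same image, they are equal.

\medskip
\emph{Step 5: $f$ is injective.}
Now let $\Sigma$ be any finite $\Phi$-set. By Step~4, $f$ is bijective on $A^\Sigma$, and $\LL_0$ contains only pairs of equal patterns. Lemma~\ref{lem:Cone} gives $|Z| \leq c|E|$ for all $x, y \in A^\Sigma$. Every component of $Z$ meets $E$, since otherwise the splice along it would be a second preimage of $f(x)$. So if $E = \{u\}$, then $Z \subset uB_c$.

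We finish as in the study of post-surjectivity in \cite{CaKaTa17}. By the above, changing the image in one cell outside $vB_c$ does not change the preimage at $v$. Changing one cell at a time, we see that $f(x)|_{vB_c}$ determines $x_v$. Any two periodic points of $A^\Phi$ have the form $x^v, y^v$ for a common $\Sigma$ and $v$, so they satisfy
\[ f(x)|_{B_c} = f(y)|_{B_c} \implies x_1 = y_1. \]
Periodic points are dense and this implication involves finitely many cells, so it holds for all $x, y \in A^\Phi$. By equivariance, $f$ is injective.
\end{proof}

\section{The construction}

Fix a group $F \in \V$, for example the free group of rank two. Configurations on quotients of $F$ are regarded as configurations on $F$, as in Section~\ref{sec:Symbolic}.

\begin{definition}
A \emph{stage} is a pair $(R,N)$ of normal subgroups $R \leq N$ of $F$ such that $F/R \in \V$ and $F/N$ is finite. It \emph{admits} the quotients $F/R'$ with $R \leq R' \leq N$. A stage $(R',N')$ is a \emph{refinement} of $(R,N)$ if $R \leq R' \leq N' \leq N$.
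\end{definition}

A quotient admitted by a refinement is admitted by the original stage. So once a property holds for all admitted quotients, later refinements cannot destroy it.

\subsection{Cutting a quotient into finite pieces}

The following lemma offers two ways to refine a stage. The first forces all configurations to come from a certain free group. The second turns two periodic points of that free group into an asymptotic pair. We do not claim that both can be done at once.

\begin{lemma}
\label{lem:Key}
Let $(R,N)$ be a stage and $W \subset F$ a finite set. There are subgroups $R \leq M \lhd L \leq F$ and a finite set $D \subset F$ such that $L$ has finite index, $L/M$ is free of finite rank at least two, and the following hold.
\begin{enumerate}
\item[(a)] There is a refinement such that $A^G \subset \Fix(M)$ for every quotient $G$ that it admits and every alphabet $A$.
\item[(b)] Let $x, y \in \Fix(M) \subset A^F$ be periodic points that agree on $D$, and let $C \subset F$ be finite. There is a refinement such that for every quotient $G$ that it admits, we have $x \in A^G$, and some $z \in A^G$ satisfies the following:
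\begin{itemize}
\item $z$ and $x$ are asymptotic as configurations on $G$,
\item $z$ agrees with $y$ on $C$, and
\item on each translate $gW$, $z$ agrees with $x$ or with $y$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:HNN}, there is a subgroup $L_0 \geq R$ of finite index such that $L_0/R$ is an HNN extension with quasiconvex edge group. Then $L_0$ acts on the Bass--Serre tree $T$. Let $t \in L_0$ represent the stable letter, let $v_0$ be the vertex fixed by the base group, and let $e$ be the edge from $v_0$ to $tv_0$. The translates of $e$ give an invariant orientation of $T$.

The base group is quasiconvex and has infinite index. By Lemma~\ref{lem:MakeFinite}, there is a refinement $(R_1,N)$ such that the base group, and hence every vertex stabilizer, has finite image in $F/R_1$. Let $L$ be the intersection of $L_0$ with the preimage of a torsion-free subgroup of finite index in $F/R_1$. Let $M \lhd L$ be generated by the vertex stabilizers of $L$.

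These stabilizers contain $R$, and their images in $F/R_1$ are finite and torsion-free. Hence $R \leq M \leq R_1$, which proves (a). By Bass--Serre theory, $L/M$ is the fundamental group of the finite graph $L \backslash T$, so it is free of finite rank. It maps onto a subgroup of finite index in the non-elementary group $F/R_1$, so the rank is at least two.

Next we define $D$. Write $F = \bigsqcup_{j \in J} Lj$, and define an $L$-equivariant map from $F$ to the vertices of $T$ by $\theta(lj) = lv_0$. Suppose $g = lj$ and $e$ separates two vertices of $\theta(gW)$. Then $l^{-1}e$ is an edge of the finite subtree spanned by $\theta(JW)$. The stabilizer of $e$ in $L$ is contained in $M$, so $l$ belongs to one of finitely many cosets $Ml_1, \ldots, Ml_p$. With $D = \bigcup_i l_iJW$, we have shown that
\begin{equation}
\label{eq:Wall}
\text{if $e$ separates two vertices of $\theta(gW)$, then $gW \subset MD$.}
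\end{equation}

Now let $x$, $y$ and $C$ be as in (b). Let $L'$ be the common stabilizer of $x$ and $y$ in $L$. It has finite index and contains $M$, and $x$ and $y$ agree on $L'D$. Remove the edges of the orbit $L'e$ from $T$, and call the components of the remaining forest \emph{pieces}.

Some power $t^n$ with $n \geq 1$ lies in $L'$. The path $e, te, \ldots, t^{n-1}e$ projects to a closed path in $L' \backslash T$ that follows the orientation, so the image of $e$ does not disconnect $L' \backslash T$. It follows that $L'$ permutes the pieces transitively. Collapsing each piece to a point expresses $L'/R$ as an HNN extension whose base group is $H/R$, where $H$ is the stabilizer in $L'$ of a piece. The edge group has finite index in the original one, so $H/R$ is quasiconvex. As a base group, it has infinite index.

Let $N'$ be the intersection of $N$ with all conjugates of $L'$ in $F$. This is a normal subgroup of finite index that contains $R$. By Lemma~\ref{lem:MakeFinite}, there is a refinement $(R',N')$ such that $H$, and hence the stabilizer in $L'$ of every piece, has finite image in $F/R'$.

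If $T_0$ is a piece, then $\theta^{-1}(T_0)$ consists of finitely many orbits of its stabilizer. Indeed, $L'$ has finitely many orbits on $F$, and an element of $L'$ that takes one point of $\theta^{-1}(T_0)$ to another stabilizes $T_0$. Let $\Omega \subset F$ be the union of the sets $\theta^{-1}(T_0)$ that meet $C$. Then $C \subset \Omega$, and the image of $\Omega$ in $F/R'$ is finite. If $gW$ meets both $\Omega$ and its complement, then some edge of $L'e$ separates two vertices of $\theta(gW)$, so $gW \subset L'D$ by \eqref{eq:Wall}.

Finally, let $G = F/R''$ with $R' \leq R'' \leq N'$. Since $R'' \leq L'$, both $x$ and $y$ lie in $A^G$. Let $z \in A^G$ equal $y$ on $R''\Omega$ and $x$ elsewhere. The first two properties of $z$ are immediate. For the third, a translate of $W$ that meets $R''\Omega$ has the form $hgW$, where $h \in R''$ and $gW$ meets $\Omega$. It is therefore contained either in $R''\Omega$, where $z = y$, or in $R''L'D = L'D$, where $z = x = y$. On all other translates, $z = x$.
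\end{proof}

\subsection{Dealing with one local rule}

\begin{lemma}
\label{lem:OneCA}
Let $f$ be a CA on $A^F$. Every stage has a refinement such that on each quotient it admits, $f$ is either injective or not pre-injective.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Key} to a neighborhood $W$ of $f$. If $f$ is injective on $\Fix(M)$, then it is injective on all quotients admitted by the refinement in (a).

Otherwise, the recoding \eqref{eq:Recode} turns $f|_{\Fix(M)}$ into a non-injective CA on the free group $L/M$. By Proposition~\ref{prop:Free}, there are periodic points $x \neq y$ in $\Fix(M)$ with $f(x) = f(y)$ that agree on $D$. Take the refinement in (b), with $C$ consisting of a cell where $x$ and $y$ differ. On any quotient that it admits, we obtain a point $z \neq x$ asymptotic to $x$. For every $g$, the symbol $f(z)_g$ equals $f(x)_g$ or $f(y)_g$, and these coincide. Thus $f(z) = f(x)$, and $f$ is not pre-injective.
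\end{proof}

\begin{lemma}
\label{lem:OneShift}
Let $X \subset A^F$ be a group SFT and $C \subset F$ a finite set. Every stage has a refinement such that for each quotient $G$ it admits, $X(G)$ has an open shift-invariant subgroup $V$ with $V|_C \subset \Delta_{X(G)}|_C$.
\end{lemma}

\begin{proof}
To a stage we associate the subgroup
\[ \Pi = \bigcap_G \Delta_{X(G)}|_C \]
of $A^C$, where $G$ ranges over the admitted quotients. It can only grow under refinement. As $A^C$ is finite, after refining we may assume that no further refinement enlarges $\Pi$.

Apply Lemma~\ref{lem:Key} to this stage and a window $W$ of $X$. The group $Y = X \cap \Fix(M)$ recodes to a group SFT on $L/M$, so its periodic points are dense by Lemma~\ref{lem:Cone}. Let $U$ be the open subgroup of points of $Y$ that are trivial on $D$. The shifts $lU$ with $l \in L$ generate an open $L$-invariant subgroup $Y_0 \leq Y$.

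We claim that $Y_0|_C \subset \Pi$. It is enough to show that $(ly)|_C \in \Pi$ for $l \in L$ and $y \in U$, and by density we may assume that $y$ is periodic. Apply (b) to the identity configuration $x$, the point $y$ and the set $l^{-1}C$. For each quotient $G$ admitted by the resulting refinement, the point $z$ lies in $\Delta_{X(G)}$, and $(lz)|_C = (ly)|_C$. Since refining does not enlarge $\Pi$, the claim follows.

Now take the refinement in (a), and let $G$ be a quotient that it admits. Then $X(G) \subset Y$, so $X(G) \cap Y_0$ is an open $L$-invariant subgroup of $X(G)$. It has finitely many shifts, and their intersection $V$ satisfies $V|_C \subset \Pi \subset \Delta_{X(G)}|_C$.
\end{proof}

\subsection{The limit group}

\begin{theorem}
\label{thm:Main}
Every $F \in \V$ has an infinite, amenable, residually finite torsion quotient $\Gamma$ with the following properties.
\begin{enumerate}
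\item For a CA on $\Gamma$ over any finite alphabet, surjectivity, pre-injectivity, injectivity and reversibility are all equivalent.
\item For every group SFT $X$ on $\Gamma$, the group $\overline{\Delta_X}$ is the intersection of the open shift-invariant subgroups of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate in a single sequence all elements of $F$, all CA on $F$, and all pairs $(X,C)$ of a group SFT on $F$ and a finite subset of $F$. Up to renaming symbols, there are countably many of these. Starting from $(R_0,N_0) = (\{1\},F)$, we define successive refinements $(R_n,N_n)$, one for each item.

For a CA we refine by Lemma~\ref{lem:OneCA}, and for a pair $(X,C)$ by Lemma~\ref{lem:OneShift}. For an element $g \in R_n$ we do nothing. For an element $g \notin R_n$ we keep $R_{n+1} = R_n$, and use the residual finiteness of $F/R_n$ to arrange $g \notin N_{n+1}$.

Let $R_\infty = \bigcup_n R_n$ and $\Gamma = F/R_\infty$. Every stage of the sequence admits $\Gamma$, and $R_\infty = \bigcap_n N_n$, so $\Gamma$ is residually finite. If it were finite, then $R_\infty$ would be finitely generated and thus equal to some $R_n$. This is impossible since $F/R_n$ is infinite.

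Every CA on $\Gamma$ is the restriction of one on our list, so every pre-injective CA on $\Gamma$ is injective. By the third item of Theorem~\ref{thm:GOE} it is also surjective. The second item of that theorem now shows that $\Gamma$ is amenable, and the first that surjective CA are pre-injective. This proves the first property.

If $g \in \Gamma$ had infinite order, the CA $f(x)_h = x_h + x_{hg}$ on $(\Z/2\Z)^\Gamma$ would be surjective, as preimages can be built on each coset $h\langle g \rangle$ separately. It identifies the two constant configurations, so $\Gamma$ must be torsion.

Let $X$ be a group SFT on $\Gamma$. For each finite $C \subset \Gamma$, the construction provides an open invariant subgroup whose points agree with homoclinic points on $C$. So the intersection of all open invariant subgroups lies in $\overline{\Delta_X}$. The reverse inclusion holds on every infinite group.
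\end{proof}

From now on, $\Gamma$ denotes a group as in Theorem~\ref{thm:Main}. Taking $F$ to be free of rank two gives the first theorem of the introduction, and the next corollary gives the second.

\begin{corollary}
\label{cor:Shifts}
Let $X$ be a group SFT on $\Gamma$. Its co-homoclinic factor is an inverse limit of finite groups on which $\Gamma$ acts by automorphisms. If $X$ is infinite, then $\Delta_X$ is nontrivial. If $X$ is topologically transitive, then $\Delta_X$ is dense.
\end{corollary}

\begin{proof}
The normal core of an open invariant subgroup is open and invariant. So by compactness, $X/\overline{\Delta_X}$ is the inverse limit of the groups $X/V$ with $V$ open, normal and invariant.

If $\Delta_X$ is trivial, then again by compactness some such $V$ consists of points that are trivial at the origin. Being invariant, $V$ is trivial, so $X$ is finite. Finally, a transitive system has no proper nonempty clopen invariant subset, so in that case $V = X$ is the only possibility.
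\end{proof}

For example, let $H \leq \Gamma$ be infinite and finitely generated. The points of $(\Z/2\Z)^\Gamma$ that are constant on each coset $gH$ form a group SFT with trivial homoclinic group, so $H$ has finite index. Thus $\Gamma$ shares with the groups of \cite{ErJa13} the property that each finitely generated subgroup is finite or of finite index.

\section{On linear cellular automata}
\label{sec:Linear}

\subsection{Group rings}

Let $K$ be a finite field and $G$ a group. If we write the points of $(K^d)^G$ as row vectors of formal sums of group elements, then the linear CA are the maps $x \mapsto xu$ with $u \in M_d(K[G])$. Such a map is pre-injective if and only if $vu \neq 0$ for all nonzero $v \in M_d(K[G])$.

\begin{corollary}
\label{cor:Rings}
Let $K$ be an algebraic extension of a finite field and $d \geq 1$. Every element of $M_d(K[\Gamma])$ is either invertible, or both a left and a right zero divisor.
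\end{corollary}

\begin{proof}
The coefficients of a matrix $u$ generate a finite field, so we may assume that $K$ is finite. If $vu \neq 0$ for all $v \neq 0$, then $x \mapsto xu$ is reversible by Theorem~\ref{thm:Main}. Its inverse is a linear CA, so $u$ is invertible. For the other side, use the anti-automorphism that transposes matrices and inverts group elements.
\end{proof}

In characteristic zero, no infinite finitely generated group has this property. If $S$ is a finite symmetric generating set, the Laplacian $\sum_{s \in S}(1-s)$ lies in the augmentation ideal, so it is not invertible. By the maximum principle it is not a zero divisor over $\mathbb{Q}$, and hence not over any extension field.

\subsection{Does $\Gamma$ have a linear CA of infinite order?}

A linear CA that is pre-injective but not reversible has infinite order, meaning that its powers are distinct. Namely, if $f^m = f^n$ with $m > n$, then $f^{m-n}$ fixes all homoclinic points and is the identity. The automata constructed in \cite{Ba19} are linear over a finite field, so every non-amenable group has a linear CA of this kind. So does every non-torsion group. The group $\Gamma$ has none, but this says nothing about the orders of its reversible or non-surjective linear CA. Thus the following case of the question in \cite{SaTo19} is left open.

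\begin{question}
Does every group as in Theorem~\ref{thm:Main} have a linear CA of infinite order over a finite field?
\end{question}

The gap between Corollary~\ref{cor:Rings} and a negative answer over a finite field $K$ is one transcendental parameter. For $u \in M_d(K[G])$, the matrix $1 - tu$ is never a zero divisor in $M_d(K(t)[G])$, as one sees from the term of lowest degree in $t$. If it is invertible, then expanding the inverse in powers of $t$ gives $\sum_n t^nu^n$. The powers of $u$ are then supported in a common finite set, so two of them coincide. Hence on a group satisfying Corollary~\ref{cor:Rings} over $K(t)$, all linear CA over $K$ have finite order. Our proof does not reach this case, because Lemma~\ref{lem:Cone} needs a finite alphabet.

We close with two questions about how far the theorem can be strengthened. The groups we construct are not finitely presented, since otherwise they would belong to $\V$ and contain free subgroups of rank two.

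\begin{question}
Does every infinite finitely presented group have a surjective CA over a finite alphabet that is not injective?
\end{question}

\begin{question}
Can $\Gamma$ be chosen so that the co-homoclinic factor of every group SFT is finite?
\end{question}

\end{document}
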